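\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{thmmain}}
\newtheorem*{introcor}{Corollary~\ref{corcorrelators}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Alph{part}}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\Forests}{\mathsf{Forests}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\CycAlg}{\mathsf{CycAlg}}
\newcommand{\ModAlg}{\mathsf{ModAlg}}
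\newcommand{\gr}{{\textstyle\int}}
\newcommand{\env}{\mathsf{U}_{\!\int}\cat{O}}
\newcommand{\vb}{\mathbb{V}}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of Microcosmic Modular Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Woike's microcosmic modular extension theorem identifies the cyclic algebras inside a bicategorical cyclic algebra with the modular algebras inside its modular extension. We reduce it to the fact that a universal cover is connected. A microcosm extends uniquely from a cyclic operad to a modular operad as soon as the ways of gluing each modular operation from cyclic pieces form a connected category, and for Costello's modular envelope this category is a universal cover. The same criterion, combined with a classical surgery move, reduces open and ansular correlators to disks and balls without any computation of a modular envelope.
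\end{abstract}

\tableofcontents

\section{Introduction and summary}

A monoid lives in a monoidal category, and a commutative monoid in a symmetric monoidal one. Baez and Dolan~\cite{BD} call this pattern the \emph{microcosm principle}. Woike~\cite{W24} formulated it for the cyclic and modular operads of Getzler and Kapranov~\cite{GK95,GK98}. There the macrocosm is an algebra $\cat{A}$ over a category-valued operad $\cat{O}$. A microcosm is a self-dual object $X$ of $\cat{A}$ with a vector $\xi_o\in\cat{A}_o(X,\dots,X)$ for each operation $o$, compatibly with symmetries and gluing. For operads of surfaces, such vectors are the correlators of a conformal field theory.

A cyclic operad $\cat{O}$ has a modular envelope $\env$, with fundamental groupoid $\Pi|B\env|$, and a cyclic algebra $\cat{A}$ has a modular extension $\widehat{\cat{A}}$~\cite{Cos,MW23}. The subject of this article is the main result of~\cite{W24}, Theorem~6.1 there.

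\begin{introthm}[Woike]
Let $\cat{O}$ be a $\Cat$-valued cyclic operad, and let $\cat{A}$ be a cyclic $\cat{O}$-algebra in a symmetric monoidal bicategory $\cat{S}$. Then restriction is an isomorphism of categories
\[
\ModAlg\bigl(\Pi|B\env|;\widehat{\cat{A}}\bigr)\xrightarrow{\ \cong\ }\CycAlg(\cat{O};\cat{A})\ .
\]
The same holds with $\env$ in place of $\Pi|B\env|$.
\end{introthm}

Our proof consists of two observations.
\begin{itemize}
\item Any way of gluing a modular operation from cyclic pieces produces a candidate for its vector. If these decompositions form a connected category, all candidates agree. Each axiom is then verified by picking a decomposition for which it is a tautology (Proposition~\ref{propcriterion}).
\item A decomposition of an operation $m$ of $\Pi|B\env|$ is a vertex of $B\env$ with a homotopy class of paths to $m$. The decompositions therefore form a universal cover, which is connected.
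\end{itemize}

Let us compare this with the proof in~\cite{W24}. It is the only earlier one that we know of, and applications such as~\cite{W25} build on it. That proof obtains the relevant vector bundle by pulling back the calculus functor of~\cite[Section~6]{MW23} and passes to the unlocalized envelope. It then splits operations into corollas, defines the extension from one preferred presentation of each operation, and extends monoidally. The resulting family has to be natural for forest contractions, for morphisms of $\cat{O}$ and for gluing, a verification that is left to the reader. We arrive at the same extension, as we must by uniqueness. But since no presentation is preferred, naturality for all morphisms takes one line, and neither the reduction to corollas nor the removal of the localization is needed. The calculus functor is replaced by one use of the interchange law. From~\cite{W24,MW23} the proof takes only the notions that occur in the statement. In particular, it does not use the macrocosmic extension theorem~\cite[Theorem~4.2]{MW24}.

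The tools are classical. The first observation is a monoidal form of the invariance of limits under initial functors~\cite[Section~IX.3]{Mac}, and the description of covers of a nerve is as in~\cite[\S1]{Qui}. Closest in spirit is the work of Berger and Kaufmann~\cite{BK17,BK22}. Building on~\cite{SW}, they relate modular envelopes of set-valued operads to initial functors and recover the classification of two-dimensional topological field theories. The description of correlators as monoidal transformations, and their construction by first choosing and then forgetting a decomposition of the surface, appear in the work of Fuchs and Schweigert~\cite{FS}.

\subsection*{Open and ansular correlators}
Connectivity can also be checked for operads that are not presented as envelopes. This shortens the route to the main applications of~\cite{W24}.

\begin{introcor}
The consistent systems of correlators for an open modular functor, or for an ansular functor, correspond bijectively to the cyclic algebras inside its restriction to disks, or to three-dimensional balls, respectively.
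\end{introcor}

In~\cite{W24} this reduction rests on the computation of the modular envelopes of the associative and the framed $E_2$-operad and on macrocosmic extension~\cite{Cos,Gia,MW24,MW25}. We need only that any two cut systems are related by adding and removing cuts.

\medskip\noindent\textsc{Structure of the article.}
Part~A recalls the definitions and proves the theorem. Part~B contains the application to correlators and is not used in Part~A.

\part{The operadic argument}

\section{Reminder on the cyclic and modular microcosm principle}

The definitions in this section are those of~\cite{Cos,MW23,W24}. We suppress the coherence data of symmetric monoidal bicategories~\cite{GO}, and we normalize pseudofunctors so that they preserve identities.

\paragraph{Operads.}
The objects of the symmetric monoidal category $(\Graphs,\sqcup)$ are finite disjoint unions of corollas. A morphism $\Gamma:S\to T$ is a graph that becomes $S$ if its internal edges are cut, and $T$ if they are contracted. Allowing only forests gives the subcategory $\Forests$. A \emph{modular}, respectively \emph{cyclic}, \emph{operad} $\cat{O}$ is a symmetric monoidal pseudofunctor from $\Graphs$, respectively $\Forests$, to $\Cat$. We write $\Gamma_*$ for $\cat{O}(\Gamma)$. Operads come with an identity operation $1$ on the corolla with two legs. Its neutrality will never be used.

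The \emph{Grothendieck construction} $\gr\cat{O}$ has as objects the pairs $c=(S,o)$ with $o\in\cat{O}(S)$. A morphism $(S,o)\to(S',o')$ is a pair of $\Gamma:S\to S'$ and $f:\Gamma_*o\to o'$. Disjoint union makes $\gr\cat{O}$ symmetric monoidal, with unit denoted by $\emptyset$, see~\cite{MV}.

A \emph{map of operads} $j$ is a symmetric monoidal pseudonatural transformation with an isomorphism $j(1)\cong1$. We call $j$ \emph{lax} if its structure morphisms $\Gamma_*j(o)\to j(\Gamma_*o)$ are not required to be invertible. In either case, it induces a symmetric monoidal functor $\gr j$ given by
\[
(S,o)\longmapsto(S,j(o))\ ,\qquad
(\Gamma,f)\longmapsto\bigl(\Gamma,\ \Gamma_*j(o)\to j(\Gamma_*o)\xrightarrow{j(f)}j(o')\bigr)\ .
\]
A map from a cyclic to a modular operad means a map to the restriction of the latter to $\Forests$.

\paragraph{Macrocosms.}
Let $(\cat{S},\boxtimes,I)$ be a symmetric monoidal bicategory. Juxtaposition denotes horizontal composition, and a dot vertical composition. Let $\cat{A}\in\cat{S}$ carry a non-degenerate symmetric pairing $\kappa:\cat{A}\boxtimes\cat{A}\to I$, with symmetric copairing $\Delta:I\to\cat{A}\boxtimes\cat{A}$. We write $\cat{A}^S$ for the $\boxtimes$-power indexed by the legs of $S$. A graph $\Gamma:S\to T$ gives a $1$-morphism $\Delta_\Gamma:\cat{A}^T\to\cat{A}^S$ that inserts $\Delta$ at each internal edge.

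The \emph{endomorphism operad} $\End$ sends a union $S$ of corollas $S_i$ to $\prod_i\cat{S}(\cat{A}^{S_i},I)$. For an operation $F=(F_i)$, put $\overline F=\boxtimes_iF_i:\cat{A}^S\to I$. Graphs act, component by component, via $\overline{\Gamma_*F}=\overline F\Delta_\Gamma$, with compositor $\Delta_{\Gamma'\Gamma}\cong\Delta_\Gamma\Delta_{\Gamma'}$. A cyclic or modular \emph{$\cat{O}$-algebra} is a map of operads $\cat{A}:\cat{O}\to\End$, $o\mapsto\cat{A}_o$. In particular, $\cat{A}_1\cong\kappa$.

\paragraph{Microcosms.}
A \emph{self-dual object} in $\cat{A}$ is a $1$-morphism $X:I\to\cat{A}$ with a symmetric $2$-morphism $\beta:X\boxtimes X\to\Delta$ that admits a copairing $\delta:\id_I\to\kappa(X\boxtimes X)$ satisfying the two zigzag identities. A \emph{morphism} of self-dual objects is a $2$-morphism $h:X\to Y$ with $\beta^Y\cdot(h\boxtimes h)=\beta^X$.

For $\Gamma:S\to T$, let $\beta_\Gamma:X^S\to\Delta_\Gamma X^T$ apply $\beta$ at each internal edge. By the symmetry of $\beta$, no orientation of the edges is needed. Given a morphism $(\Gamma,a):(S,F)\to(T,G)$ of $\gr\End$, regard $a$ as a $2$-morphism $\overline F\Delta_\Gamma\to\overline G$ and set
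\[
E_X(S,F)=\overline FX^S\ ,\qquad
E_X(\Gamma,a)=\bigl(\overline FX^S\xrightarrow{\ \overline F\beta_\Gamma\ }\overline F\Delta_\Gamma X^T\xrightarrow{\ aX^T\ }\overline GX^T\bigr)\ .
\]

\begin{lemma}\label{lembundle}
This defines a symmetric monoidal functor $E_X:\gr\End\to\cat{S}(I,I)$. A morphism $h:X\to Y$ induces a monoidal transformation $h_*:E_X\to E_Y$ with components $\overline Fh^S$.
\end{lemma}

\begin{proof}
Let $(\Gamma',a'):(T,G)\to(U,H)$ be a second morphism. The internal edges of $\Gamma'\Gamma$ are those of $\Gamma$ together with those of $\Gamma'$, so $\beta_{\Gamma'\Gamma}=\Delta_\Gamma\beta_{\Gamma'}\cdot\beta_\Gamma$. The interchange law now gives
\[
a'X^U\cdot\overline G\beta_{\Gamma'}\cdot aX^T\cdot\overline F\beta_\Gamma
=(a'\cdot a\Delta_{\Gamma'})X^U\cdot\overline F\beta_{\Gamma'\Gamma}\ ,
\]
which, with $\beta_{\id}=\id$, is functoriality. The terms $\overline F$, $a$, $X^S$, $h^S$, $\Delta_\Gamma$ and $\beta_\Gamma$ are unordered $\boxtimes$-products over vertices, legs and edges. Hence they turn $\sqcup$ into $\boxtimes$, compatibly with permutations. Finally, $\beta^Y_\Gamma\cdot h^S=\Delta_\Gamma h^T\cdot\beta^X_\Gamma$ holds edge by edge, so $h_*$ is natural.
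\end{proof}

For an $\cat{O}$-algebra $\cat{A}$, the \emph{flat vector bundle} of~\cite{W24} is the composite
\begin{equation}\label{eqbundle}
\vb_X^{\cat{A}}=E_X\circ\gr\cat{A}:\gr\cat{O}\longrightarrow\cat{S}(I,I)\ .
\end{equation}

\begin{definition}
An \emph{$\cat{O}$-algebra in $\cat{A}$} is a self-dual object $X$ with morphisms $\xi_c:\id_I\to\vb_X^{\cat{A}}(c)$ for $c\in\gr\cat{O}$ that are natural, monoidal and unital:
\begin{itemize}
\item[(N)] $\vb_X^{\cat{A}}(g)\cdot\xi_c=\xi_{c'}$ for every $g:c\to c'$;
\item[(M)] $\xi_{c\sqcup c'}=\xi_c\otimes\xi_{c'}$ and $\xi_\emptyset=\id$, under the monoidal constraints of $\vb_X^{\cat{A}}$;
\item[(U)] $\xi_1=\delta$, under $\cat{A}_1\cong\kappa$.
\end{itemize}
A morphism $(X,\xi)\to(Y,\eta)$ is a morphism $h$ of self-dual objects with $h_*\cdot\xi=\eta$. The resulting category is denoted by $\CycAlg(\cat{O};\cat{A})$ for cyclic $\cat{O}$, and by $\ModAlg(\cat{O};\cat{A})$ for modular $\cat{O}$.
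\end{definition}

\section{Decompositions of operations}

Let $j:\cat{O}\to\cat{M}$ be a possibly lax map from a cyclic to a modular operad, and put $J=\gr j$. Let $\cat{B}$ be a modular $\cat{M}$-algebra such that $\cat{A}=\cat{B}\circ j$ is a cyclic $\cat{O}$-algebra, as is automatic unless $j$ is lax. The two algebras have the same self-dual objects, and $\vb_X^{\cat{A}}=\vb_X^{\cat{B}}\circ J$ by~\eqref{eqbundle}. Hence $(\zeta J)_c=\zeta_{Jc}$ defines a \emph{restriction functor}
\begin{equation}\label{eqrestriction}
\ModAlg(\cat{M};\cat{B})\longrightarrow\CycAlg(\cat{O};\cat{A})\ ,\qquad(X,\zeta)\longmapsto(X,\zeta J)\ .
\end{equation}

\begin{definition}
A \emph{decomposition} of $x\in\gr\cat{M}$ is a pair $(c,u)$ of $c\in\gr\cat{O}$ and $u:Jc\to x$. Decompositions form the comma category $\Dec(x)$, in which a morphism $(c,u)\to(c',u')$ is a morphism $g:c\to c'$ with $u'\circ Jg=u$.
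\end{definition}

A category is \emph{connected} if it is non-empty and any two objects are joined by a zigzag of morphisms.

\begin{proposition}\label{propcriterion}
If $\Dec(x)$ is connected for every $x$, then~\eqref{eqrestriction} is an isomorphism of categories.
\end{proposition}

\begin{proof}
Let $(X,\xi)$ be an $\cat{O}$-algebra in $\cat{A}$, and write $V=\vb_X^{\cat{B}}$. For a morphism $g:(c,u)\to(c',u')$ of decompositions, (N) gives $V(u)\cdot\xi_c=V(u')\cdot V(Jg)\cdot\xi_c=V(u')\cdot\xi_{c'}$. By connectivity,
\begin{equation}\label{eqextension}
\widehat\xi_x:=V(u)\cdot\xi_c
\end{equation}
is the same for all decompositions $(c,u)$ of $x$. We may therefore choose them as we please. Suppose that $(c,u)$ decomposes $x$ and $(c',u')$ decomposes $x'$.
\begin{itemize}
\item[(N)] For $w:x\to y$, decompose $y$ by $(c,w\circ u)$. This gives $\widehat\xi_y=V(w)\cdot\widehat\xi_x$.
\item[(M)] Decompose $x\sqcup x'$ by $(c\sqcup c',u\sqcup u')$, and $\emptyset$ by $J\emptyset\cong\emptyset$. This gives $\widehat\xi_{x\sqcup x'}=\widehat\xi_x\otimes\widehat\xi_{x'}$ and $\widehat\xi_\emptyset=\id$.
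\item[(U)] Decompose $1$ by $j(1)\cong1$. This gives $\widehat\xi_1=\delta$.
\end{itemize}
So $(X,\widehat\xi)$ is an $\cat{M}$-algebra in $\cat{B}$. It restricts to $(X,\xi)$, as we see by decomposing $Jc$ by $(c,\id)$. It is the only one that does, because (N) forces~\eqref{eqextension}.

It remains to treat morphisms. If $h_*\cdot\xi=\eta$, then the naturality of $h_*$ gives $h_*\cdot\widehat\xi_x=\vb_Y^{\cat{B}}(u)\cdot\eta_c=\widehat\eta_x$. The converse holds by restriction.
\end{proof}

\section{Microcosmic modular extension}

We first spell out the two constructions in the statement, following~\cite[Section~7.1]{MW23}. Let $\cat{O}$ be a cyclic operad. The objects of its \emph{modular envelope} $\env(T)$ are the pairs $(c,\Gamma)$ of $c=(S,o)\in\gr\cat{O}$ and a graph $\Gamma:S\to T$. A morphism $(c,\Gamma)\to(c',\Gamma')$ is a morphism $g=(\Phi,f):c\to c'$ of $\gr\cat{O}$ with $\Gamma'\Phi=\Gamma$. Graphs act by postcomposition, and the monoidal structure is disjoint union. There is a lax map
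\[
\iota:\cat{O}\longrightarrow\env\ ,\qquad\iota(o)=((S,o),\id_S)\ ,
\]
with structure morphisms $(\Phi,\id):\Phi_*\iota(o)\to\iota(\Phi_*o)$. The identity operation of $\env$ is $\iota(1)$.

The operad $\Pi|B\env|$ consists of the fundamental groupoids of the nerves of the categories $\env(T)$, based at the vertices. It is the localization of $\env$ at all morphisms, and we denote the localization map by $L$. Thus it has the same objects as $\env$, and its morphisms are represented by words in the $L(g)^{\pm1}$.

The \emph{modular extension} of a cyclic $\cat{O}$-algebra $\cat{A}$ is the modular $\env$-algebra with $\widehat{\cat{A}}_{(c,\Gamma)}=\Gamma_*\cat{A}_o$~\cite[Proposition~7.1]{MW23}. It sends $g$ as above to
\begin{equation}\label{eqhat}
\Gamma_*\cat{A}_o\cong\Gamma'_*\Phi_*\cat{A}_o\cong\Gamma'_*\cat{A}_{\Phi_*o}\xrightarrow{\ \Gamma'_*\cat{A}_f\ }\Gamma'_*\cat{A}_{o'}\ .
\end{equation}
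Its compatibility with graphs is the compositor of $\End$, and its monoidal and unit constraints come from $\cat{A}$. Inserting identity graphs shows $\widehat{\cat{A}}\circ\iota=\cat{A}$.

\begin{remark}
To regard $\widehat{\cat{A}}$ as an algebra over $\Pi|B\env|$ is to factor it through $L$. By~\eqref{eqhat}, this is possible exactly when all $\cat{A}_f$ are invertible, for instance when $\cat{O}$ is groupoid-valued. The first assertion below presupposes this, here as in~\cite{W24}, since its left-hand side is otherwise undefined. The second assertion applies to every $\cat{A}$.
\end{remark}

\begin{theorem}[Microcosmic modular extension]\label{thmmain}
Let $\cat{O}$ be a $\Cat$-valued cyclic operad, and let $\cat{A}$ be a cyclic $\cat{O}$-algebra in a symmetric monoidal bicategory $\cat{S}$. Then restriction is an isomorphism of categories
\[
\ModAlg\bigl(\Pi|B\env|;\widehat{\cat{A}}\bigr)\xrightarrow{\ \cong\ }\CycAlg(\cat{O};\cat{A})\ .
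\]
The same holds with $\env$ in place of $\Pi|B\env|$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{propcriterion} to $j=L\iota$. A decomposition of $(T,m)$ consists of $c=(S,o)$, a graph $\Gamma:S\to T$ and a morphism $\gamma$ from $\Gamma_*j(o)=(c,\Gamma)$ to $m$. For $g=(\Phi,f)$, the equation $(\Gamma',\gamma')\circ Jg=(\Gamma,\gamma)$ says that $\Gamma'\Phi=\Gamma$ and $\gamma'\circ L(g)=\gamma$. So the objects of $\Dec(T,m)$ are the pairs
\[
(y,\gamma)\qquad\text{with}\quad y\in\env(T)\ ,\quad\gamma:Ly\to m\ ,
\]
and its morphisms are the $g:y\to y'$ with $\gamma'\circ L(g)=\gamma$. Its nerve is the universal cover of $B\env(T)$ based at $m$, which is connected.

Explicitly, write $\gamma$ as a word. If $\gamma=\gamma'\circ L(g)^{\pm1}$ with a shorter word $\gamma':Ly'\to m$, then $g$ is a morphism between $(y,\gamma)$ and $(y',\gamma')$, in one direction or the other. Deleting one letter at a time connects $(y,\gamma)$ to $(m,\id)$.

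For the second assertion, take $L$ to be the identity. Then $(m,\id)$ is a terminal object.
\end{proof}

\begin{remark}
The inverse of restriction is the extension functor~\eqref{eqextension}, which involves no choices. Computed with the decomposition $(m,\id)$ of $m=(c,\Gamma)$, it places $\xi$ at each vertex of $\Gamma$ and applies $\beta$ at each internal edge. This is the formula of~\cite{W24}, so the two pairs of equivalences agree.
\end{remark}

\part{Application in quantum topology}

\section{Open and ansular correlators}

Let $\cat{M}$ be the modular operad of open surfaces ($n=2$) or of handlebodies ($n=3$). An operation is a compact oriented $n$-manifold $H$ whose components are surfaces with non-empty boundary, respectively handlebodies. It carries disjoint parametrized $(n-1)$-balls in $\partial H$, the \emph{markings}. Morphisms are mapping classes preserving orientation and markings, and graphs act by gluing along markings. A modular $\cat{M}$-algebra $\cat{B}$ is called an \emph{open modular functor}, respectively an \emph{ansular functor}. An $\cat{M}$-algebra in $\cat{B}$ is a \emph{consistent system of correlators}~\cite{W24}.

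Let $\cat{M}_0\subset\cat{M}$ be the full cyclic suboperad of disjoint unions of $n$-balls. It is a model for the associative operad if $n=2$, and for the framed $E_2$-operad if $n=3$~\cite{Gia,MW24,MW25}. We smooth corners without comment and use three standard facts, see~\cite{Hem,Sma}:
\begin{itemize}
\item[(a)] A properly embedded $(n-1)$-ball cuts an $n$-ball into two $n$-balls. Conversely, two $n$-balls glued along an $(n-1)$-ball in their boundaries form an $n$-ball.
\item[(b)] Every smoothly embedded sphere in a handlebody bounds a ball.
\item[(c)] An orientation-preserving diffeomorphism of an $(n-1)$-ball is isotopic to the identity.
\end{itemize}
The surgery in the next proof is the usual one for arc and disk complexes~\cite{Hat,McC}.

\begin{lemma}\label{lemcuts}
For the inclusion $\cat{M}_0\subset\cat{M}$, every category $\Dec(H)$ is connected.
\end{lemma}

\begin{proof}
A \emph{cut} is a properly embedded $(n-1)$-ball in $H$ that avoids the markings. A \emph{cut system} is a finite set $\alpha$ of disjoint cuts that divides $H$ into $n$-balls. Parallel and boundary-parallel cuts are allowed. Cut systems exist, and by~(a) adding a disjoint cut to a cut system gives a cut system.

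Parametrizing the cuts of $\alpha$ and cutting along them yields a decomposition $d(\alpha)$. Every decomposition is isomorphic to one of this form: represent its mapping class by a diffeomorphism and take the images of the gluing loci. An isotopy of $H$ that fixes the markings and carries one parametrized system to another restricts, at its end, to an isomorphism of the decompositions. By~(c) and isotopy extension, $d(\alpha)$ thus depends up to isomorphism only on the isotopy class of $\alpha$. If $\alpha\subset\alpha'$, regluing along the extra cuts is a morphism $d(\alpha')\to d(\alpha)$, since its graph is a forest by~(a).

It therefore suffices to join any two cut systems $\alpha,\alpha'$ by isotopies and inclusions. We make them transverse and induct on the number of components of the intersection of their cuts. If there are none, use $\alpha\subset\alpha\cup\alpha'\supset\alpha'$.

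Suppose that $n=3$ and that some component is a circle. Choose one that is innermost in $\alpha'$. It bounds a disk $D'$ in a cut of $\alpha'$ whose interior avoids $\alpha$, and a disk $D$ in a cut of $\alpha$. By~(b), the sphere $D\cup D'$ bounds a ball. The rest of $\alpha$ lies outside this ball, because each of its components misses the sphere and reaches $\partial H$. Pushing $D$ across the ball and slightly past $D'$ lowers the number of components.

Otherwise, all components are points ($n=2$) or arcs ($n=3$). Choose a component $e$ that is outermost in a cut of $\alpha'$. It splits off a segment or half-disk $D'$ of that cut which meets $\alpha$ only in $e$. Let $a\in\alpha$ contain $e$. Divide $a$ along $e$, attach a parallel copy of $D'$ to each half, and push the results off $a$ to the side of $D'$. This gives two disjoint cuts $a_1,a_2$ that avoid $\alpha$, so $\alpha\cup\{a_1,a_2\}$ is a cut system. One of its balls is the region between $a$ and $a_1\cup a_2$, a one-sided collar of $a$ with a thickening of $D'$ attached. This ball lies on only one side of $a$, so deleting $a$ merges two different balls. By~(a), we obtain cut systems
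\[
\alpha\ \subset\ \alpha\cup\{a_1,a_2\}\ \supset\ (\alpha\setminus\{a\})\cup\{a_1,a_2\}\ .
\]
The last one meets $\alpha'$ in one component fewer than $\alpha$ does.
\end{proof}

\begin{corollary}\label{corcorrelators}
For any open modular functor or ansular functor $\cat{B}$ with values in a symmetric monoidal bicategory, restriction is an isomorphism of categories
\[
\ModAlg(\cat{M};\cat{B})\xrightarrow{\ \cong\ }\CycAlg(\cat{M}_0;\cat{B}|_{\cat{M}_0})\ .
\]
\end{corollary}

\begin{proof}
Combine Proposition~\ref{propcriterion} with Lemma~\ref{lemcuts}.
\end{proof}

\begin{remark}
For finite linear categories and left exact functors, the right-hand side is described algebraically in~\cite[Propositions~7.3 and~10.2]{W24}. It consists of symmetric Frobenius algebras in the open case and of symmetric commutative Frobenius algebras in the ansular case. We do not reprove these descriptions. Together with them, Corollary~\ref{corcorrelators} gives the classification of correlators in~\cite[Theorems~8.3 and~10.6]{W24}.
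\end{remark}

\end{document}
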